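\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[MDP convolutional codes over prime fields]{MDP convolutional codes need superpolynomial prime fields, already in memory one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Maximum Distance Profile (MDP) convolutional code of length $n$, large degree $\delta$ and profile length $L\geq1$ can exist over a prime field $\F_p$ only if $p\geq((L+1)n)^{c\log\delta/(\log\log\delta)^2}$, where $c>0$ is an absolute constant. This holds at every rate. It includes the codes of memory one with $L=1$, for which the best previous lower bound was less than quadratic in $n$. The result follows from a theorem on block codes: an MDS code of length $N$ and redundancy $R$ over $\F_p$ with $p\leq(N/R)^d$ has at most $p^{K(d)}$ cosets of weight $R$, however large $R$ is. The latter theorem fails over quadratic extensions, and our bound is proved for prime fields only.
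\end{abstract}

\maketitle

\section{Introduction}

Reed--Solomon codes attain the Singleton bound over every field with at least as many elements as their length. For convolutional codes, the analogous optimality requirement is that the column distances be as large as possible up to the instant
\[
L=\left\lfloor\frac{\delta}{k}\right\rfloor+\left\lfloor\frac{\delta}{n-k}\right\rfloor ,
\]
where $n$, $k$ and $\delta$ are the length, dimension and degree. Such codes are called Maximum Distance Profile (MDP) \cite{HRS,GRS}, and they are optimal for sliding window decoding of erasures \cite{TRS}. A central question about them is whether they too exist over small fields. For $L=0$ the requirement only concerns a block code, so the question begins at $L=1$.

General constructions were given in \cite{GRS,ANP} by means of superregular matrices. Alfarano, Napp, Neri and Requena \cite{ANNR} then introduced weighted Reed--Solomon convolutional codes, which are MDP over fields of size $n^{O(\delta^3)}$. Much of the later work concentrates on the first nontrivial case, $\delta=k<n-k$, in which the memory and $L$ both equal one. There the exponent of $n$ has dropped from about $k^2/4$ in \cite{ANNR} to $k$ in \cite{LCEL,Chen}, and recently to $\lceil k/2\rceil$ in \cite{SQF}. It is natural to ask whether it can be made independent of $k$.

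The known lower bounds leave this possibility open. The bound $\Omega_L(n^{L-1})$ in \cite{Chen} has an exponent that does not grow with the degree when $L$ is fixed, and it is void for $L=1$. For $L=1$, the first superlinear bounds are due to Shi, Qiu and Fang \cite{SQF}. They obtain $\Omega_k(n^{2-2/k})$ for fixed $k$ and $\Omega(n^2/\log^2n)$ for fixed rate.

\bigskip

In this paper we answer the question in the negative over prime fields. We show that for every $L\geq1$, every rate and every large $\delta$, an $(n,k,\delta)_p$ MDP convolutional code satisfies
\[
p\geq\bigl((L+1)n\bigr)^{c\log\delta/(\log\log\delta)^2}.
\]
Thus a family of such codes can have prime fields of polynomial size only if its degree is bounded. We do not settle the same question for extension fields, where the constructions of \cite{ANNR,LCEL,Chen,SQF} live.

Our starting point is the one used in \cite{SQF}: an MDP code yields an MDS block code with a very large number of deep holes. A single incidence count then gives the quadratic bound. To go further, we study the projections of the set of deep holes in many dimensions at once. We prove that its logarithmic size per coordinate must grow by a definite factor whenever the dimension is divided by eight. As this quantity never exceeds $\log p$, the field has to be large. The resulting bound on the number of deep holes holds for arbitrary linear MDS codes and may be of independent interest; see \cite{CM,Kaipa} for the study of deep holes of Reed--Solomon codes.

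The growth argument belongs to the sum-product circle of ideas. Extracting additive structure from small projections, and then considering sums of dilates, goes back to Bourgain, Katz and Tao \cite{BKT} and to Bourgain \cite{Bourgain}; see also \cite{Rose} for projection theorems over finite fields. The use of primality through repeated addition of $1$ is familiar from \cite{BKT,GK}. Here these ideas are applied in unbounded dimension, with a gain that is exponential in the dimension.

\bigskip

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:holes} we relate MDP codes to deep holes and state the bound on their number, which is proved in Section~\ref{sec:proof}. In Section~\ref{sec:size} we deduce the bounds on the field size and compare them with the literature. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $p$ is a prime, $[N]=\{1,\dots,N\}$, and $\log$ and the Shannon entropy $H$ are taken in base $2$. Constants implied by $O(\cdot)$ are absolute.

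An $(n,k,\delta)_q$ \textbf{convolutional code}, with $0<k<n$, is the $\F_q[z]$-module generated by the rows of a full rank matrix $G(z)=\sum_iG_iz^i\in\F_q[z]^{k\times n}$ whose $k\times k$ minors have maximum degree $\delta$. As in \cite{GRS}, we take $G(z)$ to have a polynomial right inverse. The \textbf{$j$-th column distance} is the least weight of $(v_0,\dots,v_j)$ over all codewords $\sum_i v_iz^i$ with $v_0\neq0$. The code is \textbf{MDP} if this equals $(n-k)(j+1)+1$ for all $j\leq L$. We call $L$ the \textbf{profile length}, and we put
\[
G_L^{\mathrm c}=\begin{pmatrix}G_0&G_1&\cdots&G_L\\&G_0&\cdots&G_{L-1}\\&&\ddots&\vdots\\&&&G_0\end{pmatrix}.
\]

\begin{definition}
A set of $(L+1)k$ columns of an $(L+1)k\times(L+1)n$ matrix is \textbf{admissible} if it contains at most $sk$ of the first $sn$ columns for each $s\in[L]$. The matrix has \textbf{profile} $(n,k,L)$ if its nonzero full-size minors are exactly those given by admissible sets.
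\end{definition}

The non-admissible minors of $G_L^{\mathrm c}$ vanish because of its shape. The usual criterion therefore reads as follows, and it is the only property of MDP codes that we use.

\begin{theorem}[{\cite[Theorem 2.4]{GRS}}]\label{thm:criterion}
The code is MDP if and only if $G_L^{\mathrm c}$ has profile $(n,k,L)$.
\end{theorem}

We describe MDS block codes by the columns of a parity-check matrix.

\begin{definition}
An \textbf{arc} in a vector space $V$ of dimension $R$ is a list $c_1,\dots,c_N\in V$, with $N\geq R$, any $R$ members of which form a basis. Its \textbf{ratio} is $N/R$. For $T\subseteq[N]$ let $\langle T\rangle$ be the span of $\{c_a:a\in T\}$, and let $\pi_T:V\to V/\langle T\rangle$ be the quotient map. A vector $x\in V$ is a \textbf{deep hole} if $x\notin\langle T\rangle$ whenever $|T|<R$.
\end{definition}

Deep holes are the syndromes of the cosets of weight $R$ of the corresponding $[N,N-R]$ MDS code. If $|T|<R$, the vectors $\pi_Tc_a$ with $a\notin T$ form an arc in $V/\langle T\rangle$, and we always equip the quotient with this arc. Its ratio is at least $N/R$, and $\pi_T$ sends deep holes to deep holes. Passing to a quotient of dimension two shows that an arc over $\F_p$ with $R\geq2$ satisfies
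\begin{equation}\label{eq:trivial}
N\leq p+R-1 .
\end{equation}

We conclude with three standard tools. For subsets of a vector space, $t\cdot A$ denotes the dilate of $A$ by a scalar $t$, whereas $aA$ denotes the sum of $a$ copies of $A$.

\begin{theorem}\label{thm:tools}
\begin{enumerate}
\item \textup{(Han \cite[Section 17.6]{CT})} If $X_1,\dots,X_R$ are finitely valued random variables, the average of $H((X_b)_{b\in I})$ over the $i$-subsets $I\subseteq[R]$ is at least $\frac iRH(X_1,\dots,X_R)$.
\item \textup{(Balog--Szemer\'edi--Gowers \cite[Theorem 2.29]{TV})} Let $P,Q$ be finite subsets of an abelian group, $\emptyset\neq\Gamma\subseteq P\times Q$ and $K\geq2$. Suppose that $P$, $Q$ and $\{x+y:(x,y)\in\Gamma\}$ each have at most $K|\Gamma|^{1/2}$ elements. Then there are $B\subseteq P$ and $B'\subseteq Q$ with $|B|,|B'|\geq K^{-O(1)}|\Gamma|^{1/2}$ and $|B+B'|\leq K^{O(1)}|\Gamma|^{1/2}$.
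\item \textup{(Pl\"unnecke--Ruzsa \cite[Section 6.5]{TV})} If $B,B'$ are finite and nonempty and $|B+B'|\leq K|B'|$, then $|aB-bB|\leq K^{a+b}|B'|$ for all $a,b\geq1$.
\end{enumerate}
\end{theorem}

\section{MDP convolutional codes and deep holes}\label{sec:holes}

In this section we show that every MDP code with $L\geq1$ gives rise to an arc with many deep holes. The link is the following configuration.

\begin{definition}
Let $R\geq2$ and $N\geq2R$. A \textbf{two-level configuration} of type $(N,R)$ consists of vectors $c_1,\dots,c_N,e_1,\dots,e_N$ in a space of dimension $2R$ such that the $c_a$ lie in a subspace $V$ of dimension $R$ and, for $0\leq i\leq R$, any $i$ of the $c_a$ together with any $2R-i$ of the $e_a$ form a basis.
\end{definition}

For instance, the columns of a matrix of profile $(n,k,1)$ with $n\geq2k\geq4$ form a configuration of type $(n,k)$. All other parameters reduce to this case.

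\begin{proposition}\label{prop:minor}
Suppose that there is an $(n,k,\delta)_q$ MDP convolutional code with $L\geq1$, and let $N=\lfloor(L+1)n/12\rfloor$. If $2\leq R\leq\delta/12$, then there is a two-level configuration of type $(N,R)$ over $\F_q$.
\end{proposition}

\begin{proof}
The definition of $L$ gives $\delta<(L+1)\min\{k,n-k\}$. In particular $N\geq2R$. By Theorem~\ref{thm:criterion} there is a matrix of profile $(n,k,L)$. The nonzero full-size minors of a generator matrix of its kernel correspond to the complements of the admissible sets. Reversing the order of its columns thus gives a matrix of profile $(n,n-k,L)$. Hence we may assume that $k\leq n/2$.

Let $u=\lceil L/2\rceil$ and $v=L+1-u$. Then $(L+1)/3\leq u\leq v$, so $R\leq uk/4\leq vk/4$. Choose four disjoint sets of column indices:
\begin{itemize}
\item $I$ consists of $N$ indices in $(un/4,\,un/2]$;
\item $I'$ consists of the last $uk-R$ indices in $[un]$;
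\item $J$ consists of $N$ indices in $(un+vn/4,\,un+vn/2]$;
\item $J'$ consists of the last $vk-R$ indices in $[(L+1)n]$.
\end{itemize}
Select $I'$, $J'$, any $i\leq R$ elements of $I$ and any $2R-i$ elements of $J$. If the $m$-th smallest selected index is $t$, then $m\leq kt/n$. Indeed, $m\leq R$ for $t\in I$ and $m\leq uk+R$ for $t\in J$. Likewise $m\leq uk-s$ for $t=un-s\in I'$, and $m=(L+1)k-s$ for $t=(L+1)n-s\in J'$. So the selection is admissible, and it is a basis.

Now take the quotient by the span of the columns in $I'\cup J'$, which leaves a space of dimension $2R$. The first $un$ columns span a space of dimension $uk$ containing the columns in $I'$, so its image has dimension at most $R$. The images of the columns in $I$ and in $J$ form the required configuration.
\end{proof}

The next count is the one behind the lower bound of \cite{SQF}.

\begin{proposition}\label{prop:many}
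In a two-level configuration of type $(N,R)$, the arc $c_1,\dots,c_N$ in $V$ has at least $\binom{N-2}{R-1}\geq(N/R)^{R-1}$ deep holes.
\end{proposition}

\begin{proof}
For each $(R+1)$-subset $S\subseteq[N]$, a dimension count gives a nonzero vector $x_S=\sum_{a\in S}\beta_ae_a\in V$. It is a deep hole, because the $e_a$ with $a\in S$ and any $R-1$ of the $c_a$ are independent. The span of any $R$ of the $e_a$ meets $V$ trivially, so all $\beta_a$ are nonzero. If $S\neq S'$ both contain $\{1,2\}$, then the at most $2R$ vectors $e_a$ with $a\in S\cup S'$ are independent, and hence $x_S\neq x_{S'}$. Finally, $(N-2)/(R-1)\geq N/R$ since $N\geq2R$.
\end{proof}

Our main technical result says that over a small prime field deep holes are scarce. Its proof occupies Section~\ref{sec:proof}.

\begin{theorem}\label{thm:holes}
There is an absolute constant $C$ with the following property. Let $d\geq2$ be real, and put $K(d)=2^{Cd\log^2d}$. If $p$ is a prime with $p\leq(N/R)^d$, then every arc of $N$ vectors in $\F_p^R$ has at most $p^{K(d)}$ deep holes.
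\end{theorem}

\begin{example}\label{ex:RS}
Consider the Reed--Solomon arc formed by $(1,\alpha,\dots,\alpha^{R-1})$ for $N$ values $\alpha\in\F_q$, where $R\geq2$. The nonzero multiples of $x_\infty=(0,\dots,0,1)$ and of the vectors belonging to the unused values of $\alpha$ are deep holes. There are $(q-1)(q+1-N)$ of these, so a power of $p$ is needed in Theorem~\ref{thm:holes}.

Now let $N=q$ and $R=\lfloor\sqrt q\rfloor$, and view the same arc over $\F_{q^2}=\F_q(\gamma)$. Every hyperplane spanned by its vectors has an equation over $\F_q$. Hence $x+\gamma x_\infty$ is a deep hole for every $x\in\F_q^R$. This gives $q^R$ deep holes although $q^2\leq(N/R)^4$, so primality cannot be dropped.
\end{example}

\section{Projections along an arc}\label{sec:proof}

This section is devoted to Theorem~\ref{thm:holes}, and all spaces in it are over $\F_p$. We write $\ell=\log p$. Given an arc in a space $V$ of dimension $R$, a nonempty set $A\subseteq V$ and $i\in[R]$, define the \textbf{rate of $A$ in dimension $i$} by
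\[
\rho_i(A)=\frac1i\,\E_T\log|\pi_TA| ,
\]
where $T$ is a uniformly random $(R-i)$-subset of $[N]$. Thus $0\leq\rho_i(A)\leq\ell$ and $\rho_R(A)=\frac1R\log|A|$. Choosing $T$ in two stages shows that, for $i\leq i'\leq R$,
\begin{equation}\label{eq:average}
\rho_i(A)=\E_{|T|=R-i'}\,\rho_i(\pi_TA).
\end{equation}

Let us outline the argument. A large set has a substantial rate in a suitable high dimension. We show that the rate of a set of deep holes increases noticeably from dimension $8j$ to dimension $j$, which can happen only a bounded number of times. If the rate were almost constant in this range, we would find an approximate group $D$, and every sum of a few dilates of $D$ would also have almost constant rate. Some such sum nearly fills the space, whereas $D$ does not. Changing the dilation factors by $1$ at a time, we meet a sum whose rate is only a little below $\ell$. But the projections of such a set have essentially full rate, so its rate is not almost constant.

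We begin with four lemmas.

\begin{lemma}\label{lem:han}
Let $\emptyset\neq\Phi\subseteq V^m$, and let $\pi_T$ act on each of the $m$ components. Then
\[
\E_{|T|=R-i}\log|\pi_T\Phi|\geq\frac iR\log|\Phi|.
\]
Moreover, $\rho_i(A)$ is nonincreasing in $i$ for every nonempty $A\subseteq V$.
\end{lemma}

\begin{proof}
Choose first a random basis from the arc and then $T$ inside it. Let $X$ be uniform on $\Phi$, and let $X_b\in\F_p^m$ list the coefficients of the basis vector $c_b$ in its components. Then $\pi_TX$ carries the same information as the $i$ variables $X_b$ with $b\notin T$. The inequality follows from Theorem~\ref{thm:tools}(1) and $\log|\pi_T\Phi|\geq H(\pi_TX)$. The case $m=1$ and \eqref{eq:average} give the monotonicity.
\end{proof}

The next lemma is a second moment estimate of the kind used in \cite{GGY,SQF}.

\begin{lemma}\label{lem:dense}
Suppose that the arc has ratio at least $M$, and let $\emptyset\neq S\subseteq V$.
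\begin{enumerate}
\item If $|S|\geq p^RM^{-(R-i)}$, then $\rho_i(S)\geq\ell-1/i$.
\item If $S$ consists of deep holes, then $|S|\leq p^{R+1}M^{-(R-1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X,X'$ be independent and uniform on $S$. Fix a nontrivial additive character $\chi$ of $\F_p$, and put $f(\xi)=|\E\,\chi(\xi(X))|^2$ for $\xi\in V^*$. Then $f(0)=1$ and $\sum_\xi f(\xi)=p^R/|S|$. For $|T|=R-i$, the Cauchy--Schwarz inequality and orthogonality of characters give
\[
\frac{p^i}{|\pi_TS|}\leq p^i\Pr[\pi_TX=\pi_TX']=\sum_{\xi\in\langle T\rangle^\perp}f(\xi).
\]
A nonzero $\xi$ vanishes on fewer than $R$ vectors of the arc. It therefore lies in $\langle T\rangle^\perp$ with probability at most $(R/N)^{R-i}$, and
\[
\E_T\frac{p^i}{|\pi_TS|}\leq1+\frac{p^R}{|S|\,M^{R-i}} .
\]
Jensen's inequality gives (1). For (2), take $i=1$. Since $0\notin\pi_TS$, the left side is at least $p/(p-1)>1+1/p$.
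\end{proof}

\begin{lemma}\label{lem:large}
Let $M=N/R\geq2$ and $1\leq w\leq R/2$. If $A\subseteq V$ and $|A|\geq p^{4w}$, then $\rho_w(A)\geq\log M-2$.
\end{lemma}

\begin{proof}
By \eqref{eq:trivial} we have $N\leq2p$ and $M\leq p$. Call a vector light if it is a combination of fewer than $w$ vectors of the arc. There are at most $(Np)^w\leq p^{3w}$ light vectors.

Suppose that $z$ is not light and that $z\in\langle T\rangle$ with $|T|=R-w$. Remove from $T$ some $w$ indices at which $z$ has a nonzero coefficient, obtaining a set $T_0$. Then $T_0$ and $z$ determine $T$, because the union of two candidates for $T$ has at most $R$ elements and so indexes independent vectors. Hence
\[
\Pr_T[z\in\langle T\rangle]\leq\binom N{R-2w}\Big/\binom N{R-w}\leq\Bigl(\frac R{N-R}\Bigr)^w\leq\Bigl(\frac2M\Bigr)^w .
\]
Apply this to $z=X-X'$, where $X,X'$ are independent and uniform on $A$. We obtain
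\[
\E_T\frac1{|\pi_TA|}\leq\Pr[X-X'\in\langle T\rangle]\leq p^{-w}+(2/M)^w\leq2(2/M)^w,
\]
and Jensen's inequality concludes the proof.
\end{proof}

The last lemma is a standard consequence of Theorem~\ref{thm:tools} and Ruzsa's covering argument.

\begin{lemma}\label{lem:group}
Let $B$ be the set given by Theorem~\ref{thm:tools}(2) in a vector space, and let $D=B-B$. Then $D+D$ is covered by $K^{O(1)}$ translates of $D$, and $|\pi D|\leq K^{O(1)}|\pi B|$ for every linear map $\pi$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:tools}(3), $|D+B|\leq|D+D+B|\leq K^{O(1)}|B|$. Take a maximal set $U\subseteq D+D$ such that the translates $x+B$, $x\in U$, are disjoint. Then $|U|\leq K^{O(1)}$, and $D+D\subseteq U+D$ by maximality. Next, let $B_0$ be a largest fiber of $\pi$ in $B$. Translates of $B_0$ by elements of $D$ with distinct images are disjoint, so $|\pi D|\,|B_0|\leq|D+B|$. It remains to note that $|B_0|\geq|B|/|\pi B|$.
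\end{proof}

We can now prove that the rate grows.

\begin{theorem}\label{thm:growth}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let
\[
d\geq2,\qquad\eta=\frac{c_0}{d\log d},\qquad j\geq\frac1\eta,\qquad M\geq\max\{2^{32},8d\},\qquad p\leq M^d .
\]
Let $A$ be a nonempty set of deep holes of an arc of ratio at least $M$ in a space $V$ of dimension $8j$. If $\rho_{8j}(A)\geq\frac12\log M$, then $\rho_j(A)>(1+\eta)\rho_{8j}(A)$.
\end{theorem}

\begin{proof}
Put $\lambda=\log M$, $\sigma=\rho_{8j}(A)$ and $\kappa=\eta\sigma j$. The hypotheses give
\begin{equation}\label{eq:sizes}
16\leq\lambda/2\leq\sigma\leq\ell\leq d\lambda,\qquad1\leq\kappa\leq c_0\lambda j,\qquad d\leq c_0j .
\end{equation}
The implied constants below do not depend on $c_0$, which is taken sufficiently small. Assume for a contradiction that $\rho_j(A)\leq(1+\eta)\sigma$. By Lemma~\ref{lem:han}, we then have $\sigma\leq\rho_i(A)\leq(1+\eta)\sigma$ for $j\leq i\leq8j$.

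\medskip
\noindent\textbf{Step 1: an approximate group.}
Choose disjoint $4j$-subsets $T_1,T_2,T_3$ of $[N]$ uniformly at random, and put
\[
x_a=\log|\pi_{T_a}A|-4j\sigma\quad(a=1,2,3),\qquad y=j\rho_j(\pi_{T_1}A)-j\sigma .
\]
Then $0\leq\E x_a\leq4\kappa$, and $\E y\leq\kappa$ by \eqref{eq:average}. For $a\neq b$ the map $(\pi_{T_a},\pi_{T_b})$ is injective, so $x_a+x_b\geq0$. Also $4y-x_1\geq0$ by Lemma~\ref{lem:han}. The sum of these four nonnegative quantities has mean at most $28\kappa$. Fix a choice for which it is at most $28\kappa$. Then $2x_1\leq(x_1+x_2)+(x_1+x_3)\leq28\kappa$, and similarly for $x_2$ and $x_3$. Consequently $x_1,x_2,x_3,y\leq14\kappa$.

Write each $v\in A$ as $v_1+v_2$ with $v_a\in\langle T_a\rangle$, and let
\[
\Gamma=\{(\pi_{T_3}v_2,\pi_{T_3}v_1):v\in A\}.
\]
Let $P$ and $Q$ be the sets of first and second entries of $\Gamma$. The map $\pi_{T_3}$ is an isomorphism on both $\langle T_1\rangle$ and $\langle T_2\rangle$. Hence $|\Gamma|=|A|=2^{8j\sigma}$, and $P$ and $Q$ are images of $\pi_{T_1}A$ and $\pi_{T_2}A$ under linear isomorphisms. The set of sums along $\Gamma$ is $\pi_{T_3}A$. So Theorem~\ref{thm:tools}(2) and Lemma~\ref{lem:group} apply with $K=2^{14\kappa}$. Transporting the result back from $P$, we obtain $B_1\subseteq\pi_{T_1}A$ with
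\begin{equation}\label{eq:B1}
\sigma-O(\eta\sigma)\leq\rho_{4j}(B_1)\leq\rho_{2j}(B_1)\leq\rho_j(B_1)\leq\sigma+O(\eta\sigma),
\end{equation}
where the last inequality comes from the bound on $y$. The conclusions of Lemma~\ref{lem:group} hold for $B_1$ with $K^{O(1)}=2^{O(\kappa)}$.

\medskip
\noindent\textbf{Step 2: a basis in which every coordinate is unpredictable.}
We work in $V/\langle T_1\rangle$, which has dimension $4j$. Let $X$ be uniform on $B_1$. For $|T|\leq2j$ and $a\notin T$, put
\[
g(T,a)=H(\pi_TX\mid\pi_{T\cup\{a\}}X)\in[0,\ell].
\]
In any basis from the arc that contains $T\cup\{a\}$, this is the entropy of the coordinate $a$ of $X$ given the coordinates outside $T\cup\{a\}$. Thus $g(T,a)$ does not decrease when $T$ is enlarged.

Let $T$ be a random $2j$-subset, and let $s(T)$ be the average of $g(T,a)$ over $a\notin T$. Adding the elements of $T$ one at a time in random order gives
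\[
2j\,\E s(T)\geq H(X)-\E H(\pi_TX)\geq4j\rho_{4j}(B_1)-2j\rho_{2j}(B_1).
\]
So $\E s(T)\geq3\sigma/4$ by \eqref{eq:B1}. The quantity $\theta(T)=\rho_j(\pi_TB_1)-\rho_{2j}(\pi_TB_1)$ is nonnegative. By \eqref{eq:average} and \eqref{eq:B1}, its mean is at most $C_1\eta\sigma$ for an absolute constant $C_1$. We can therefore fix $T$ with
\[
s(T)-\frac{\theta(T)}{4C_1\eta}\geq\frac\sigma2 .
\]

From now on we work in the quotient by this $T$, which has dimension $2j$. Put $s=s(T)$, $B=\pi_TB_1$, $D=B-B$ and $Y=\pi_TX$. Then $B$ consists of deep holes, and
\begin{equation}\label{eq:B}
\lambda/4\leq\sigma/2\leq s\leq\ell,\qquad\rho_j(B)-\rho_{2j}(B)=O(\eta s),\qquad\kappa\leq2\eta sj .
\end{equation}
Both conclusions of Lemma~\ref{lem:group} pass to quotients. Hence there is a set $U$ such that
\begin{equation}\label{eq:D}
D+D\subseteq U+D,\qquad|U|\leq2^{O(\kappa)},\qquad|\pi D|\leq2^{O(\kappa)}|\pi B|\ \text{ for every linear map }\pi .
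\end{equation}

A proportion at least $s/(2\ell)\geq1/(8d)$ of the indices $a\notin T$ satisfy $g(T,a)\geq s/2$. The quotient arc has at least $2jM\geq16jd$ vectors, so we can choose a basis among these indices. In this basis the coordinates of $Y$ satisfy
\begin{equation}\label{eq:coordinate}
H(Y_b\mid Y_{\neq b})\geq s/2\qquad\text{for all }b\in[2j],
\end{equation}
where $Y_{\neq b}$ is the list of the other coordinates.

\medskip
\noindent\textbf{Step 3: a large sum of dilates.}
Let $m=\lceil(4\ell/s)\ln(4d)\rceil$. For $t\in\F_p^m$ define
\[
S(t)=D+t_1\cdot D+\dots+t_m\cdot D,\qquad\Delta(t)=2j\ell-\log|S(t)| .
\]
We claim that $\Delta(t^*)\leq j\lambda$ for some $t^*$.

Let $Y^{(1)},\dots,Y^{(m)}$ be independent copies of $Y$, and put $Z=\sum_it_iY^{(i)}$. This vector lies in a fixed translate of $S(t)$. Write $W_b=(Y^{(i)}_{\neq b})_{i\in[m]}$. Since $W_b$ determines all coordinates of $Z$ other than $Z_b$, the chain rule gives
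\begin{equation}\label{eq:chain}
\log|S(t)|\geq H(Z)\geq\sum_{b=1}^{2j}H(Z_b\mid W_b).
\end{equation}
We average each term over a uniform $t$, as in the leftover hash lemma \cite{ILL}. Fix $b$. Let $2^{-\iota_i}$ be the conditional probability of the observed value of $Y_b^{(i)}$ given $Y^{(i)}_{\neq b}$. The variables $\iota_i\geq0$ are independent. Given $W_b$, the observed tuple $(Y_b^{(i)})_i$ has probability $2^{-\sum_i\iota_i}$. Any other tuple has the same scalar product with $t$ for exactly a proportion $1/p$ of all $t$. By Jensen's inequality,
\[
\E_tH(Z_b\mid W_b)\geq-\E\log\bigl(2^{-\sum_i\iota_i}+2^{-\ell}\bigr)\geq\E\min\Bigl\{\sum_i\iota_i,\ell\Bigr\}-1 .
\]
Put $\zeta_i=\min\{\iota_i/\ell,1\}$. As $Y_b$ takes at most $p$ values, $\Pr[\iota_i>\ell+x]\leq2^{-x}$ for $x\geq0$. With \eqref{eq:coordinate} and $s\geq8$, this gives $\ell\,\E\zeta_i\geq\E\iota_i-2\geq s/4$. Since $\min\{\sum_i\zeta_i,1\}\geq1-\prod_i(1-\zeta_i)$, we get
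\[
\E_tH(Z_b\mid W_b)\geq\ell-\ell e^{-ms/(4\ell)}-1\geq\ell-\frac\lambda4-1\geq\ell-\frac\lambda2 .
\]
The claim now follows from \eqref{eq:chain}.

\medskip
\noindent\textbf{Step 4: a sum of intermediate size.}
We have $S(0)=D$. Lemma~\ref{lem:dense}(2) for $B$, together with \eqref{eq:D} and \eqref{eq:sizes}, gives
\[
\Delta(0)\geq(2j-1)\lambda-\ell-O(\kappa)>j\lambda .
\]
If $t'$ arises from $t$ by adding $1$ to one entry, then $S(t')\subseteq S(t)+D\subseteq U+S(t)$. Thus $\Delta(t')\geq\Delta(t)-O(\kappa)\geq\Delta(t)-j\lambda/2$. Because $p$ is prime, a sequence of such moves leads from $0$ to $t^*$. Let $t$ be its first term with $\Delta(t)\leq j\lambda$, and let $S=S(t)$. Then
\[
j\lambda/2\leq\Delta(t)\leq j\lambda .
\]
The first inequality says that $\rho_{2j}(S)\leq\ell-\lambda/4$. The second says that $|S|\geq p^{2j}M^{-j}$, so $\rho_j(S)\geq\ell-1$ by Lemma~\ref{lem:dense}(1). Therefore
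\begin{equation}\label{eq:gap}
\rho_j(S)-\rho_{2j}(S)\geq\lambda/8 .
\end{equation}

\medskip
\noindent\textbf{Step 5: the contradiction.}
Consider the surjection $\varphi:D^{m+1}\to S$ given by $\varphi(v_0,\dots,v_m)=v_0+\sum_it_iv_i$. It has a fiber $\Phi$ with $|\Phi|\geq|B|^{m+1}/|S|$. Let $F$ be a $j$-subset of the indices of the arc. For each point of $\pi_FS$ choose one preimage $v\in D^{m+1}$ under $\pi_F\varphi$. The sets $\pi_F(v+\Phi)$ are pairwise disjoint, since the linear map induced by $\varphi$ takes a different constant value on each. Hence
\[
|\pi_FS|\,|\pi_F\Phi|\leq|\pi_F(D+D)|^{m+1}\leq\bigl(2^{O(\kappa)}|\pi_FB|\bigr)^{m+1},
\]
by \eqref{eq:D}. Take logarithms and average over $F$. By Lemma~\ref{lem:han},
\[
\E_F\log|\pi_F\Phi|\geq\tfrac12\log|\Phi|\geq(m+1)j\rho_{2j}(B)-j\rho_{2j}(S).
\]
Using \eqref{eq:B} and $m+1=O((\ell/s)\log d)$, we conclude that
\[
\rho_j(S)-\rho_{2j}(S)\leq(m+1)\bigl(\rho_j(B)-\rho_{2j}(B)+O(\kappa/j)\bigr)=O(\eta\ell\log d)=O(c_0\lambda).
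\]
For small $c_0$ this contradicts \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Let $\eta$ be as in Theorem~\ref{thm:growth}, and put
\[
j_0=\lceil1/\eta\rceil,\qquad h=\lceil(2/\eta)\ln(8d)\rceil,\qquad w=8^hj_0 .
\]
Then $(1+\eta)^h\geq8d$ and $w=2^{O(d\log^2d)}$. Take $C$ so large that $K(d)\geq4w$. If $R\leq K(d)$ there is nothing to prove, so let $R>K(d)$.

Put $M=N/R$ and $\lambda=\log M$. From $M^d\geq2$ we get $M-1\geq1/(2d)$. Then \eqref{eq:trivial} gives $M^d\geq p>R(M-1)\geq K(d)/(2d)$. Hence $M\geq2^{C\log^2d-1}\geq\max\{2^{32},8d\}$ if $C$ is large.

Suppose that the set $A$ of deep holes has more than $p^{K(d)}$ elements. By Lemma~\ref{lem:large}, $\rho_w(A)\geq\lambda-2\geq3\lambda/4$. Let $j_0\leq j\leq w/8$. For every $T$ of size $R-8j$ we have
\[
\rho_j(\pi_TA)-\frac\lambda2\geq(1+\eta)\Bigl(\rho_{8j}(\pi_TA)-\frac\lambda2\Bigr).
\]
Indeed, this follows from Theorem~\ref{thm:growth} if the bracket is nonnegative, and from Lemma~\ref{lem:han} otherwise. By \eqref{eq:average}, the same inequality holds for $A$ itself. Applying it $h$ times gives
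\[
\log p\geq\rho_{j_0}(A)\geq(1+\eta)^h\,\frac\lambda4\geq2d\lambda ,
\]
contrary to $p\leq M^d$.
\end{proof}

\section{Field size for MDP convolutional codes}\label{sec:size}

We now combine the two estimates of Section~\ref{sec:holes}, first for two-level configurations and then for codes.

\begin{theorem}\label{thm:twolevel}
There are absolute constants $c_1>0$ and $R_0$ such that, if $R\geq R_0$ and a two-level configuration of type $(N,R)$ exists over a prime field $\F_p$, then
\[
p\geq(N/R)^{c_1\log R/(\log\log R)^2}.
\]
\end{theorem}

\begin{proof}
Let $M=N/R\geq2$ and $d=\max\{2,\log p/\log M\}$. Proposition~\ref{prop:many} and Theorem~\ref{thm:holes} give $M^{R-1}\leq p^{K(d)}\leq M^{dK(d)}$. Therefore
\[
\log(R-1)\leq(C+1)\,d\log^2d .
\]
For large $R$ this forces $d>2$, so that $p=M^d$. Now either $d\geq\log R$, or $\log d\leq\log\log R$ and the displayed inequality bounds $d$ from below as required.
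\end{proof}

\begin{theorem}\label{thm:main}
There are absolute constants $c>0$ and $\delta_0$ such that every $(n,k,\delta)_p$ MDP convolutional code with $p$ prime, $L\geq1$ and $\delta\geq\delta_0$ satisfies
\[
p\geq\bigl((L+1)n\bigr)^{c\log\delta/(\log\log\delta)^2}.
\]
\end{theorem}

\begin{proof}
Let $\nu=(L+1)n$, and recall that $\nu>2\delta$. Apply Proposition~\ref{prop:minor} with $R=\lfloor\sqrt\delta/12\rfloor$. For large $\delta$ we have $R\geq\max\{R_0,\delta^{1/3}\}$ and $N/R\geq(\nu-12)/\sqrt\delta\geq\sqrt\nu$. Theorem~\ref{thm:twolevel} gives the claim with $c=c_1/6$.
\end{proof}

For codes of memory one we obtain the following.

\begin{corollary}\label{cor:memory}
If $k\geq\delta_0$ and $n>2k$, then an $(n,k,k)_p$ MDP convolutional code with $p$ prime requires $p\geq n^{c\log k/(\log\log k)^2}$. At any fixed rate $k/n\in(0,1/2)$, it requires
\[
p\geq n^{\Omega(\log n/(\log\log n)^2)} .
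\]
\end{corollary}

\begin{remark}
A two-level configuration is a representation of the bi-uniform matroid of rank $2R$ with sub-ranks $R$ and $2R$, which arises in two-level hierarchical secret sharing. Ball, Padr\'o, Weiner and Xing \cite{BPWX} study the problem of determining the fields over which such matroids are representable, and their necessary conditions are linear in the number of elements. Theorem~\ref{thm:twolevel} with $N=R^2$ shows that prime fields of polynomial size do not suffice.
\end{remark}

\subsection{Comparison}

Table~\ref{tab:comparison} places Corollary~\ref{cor:memory} among the earlier results on memory one.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|l|}
\hline
Reference & Type & Exponent of $n$ & Fields\\ \hline\hline
\cite{ANNR} & construction & $\lfloor k^2/4\rfloor+1$ & extension\\ \hline
\cite{LCEL,Chen} & construction & $k$ & extension\\ \hline
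\cite{SQF} & construction & $\lceil k/2\rceil$ & extension\\ \hline
\cite{Lieb} & existence & $O(k)$ & all\\ \hline\hline
\cite{SQF} & lower bound & $2-2/k$ & all\\ \hline
Corollary~\ref{cor:memory} & lower bound & $c\log k/(\log\log k)^2$ & prime\\ \hline
\end{tabular}
\vspace{.3cm}
\caption{Field sizes of $(n,k,k)$ MDP convolutional codes for fixed large $k$ and $n\to\infty$.}\label{tab:comparison}
\end{table}

For general $L\geq1$, the matrix $G_L^{\mathrm c}$ has $((L+1)n)^{O(\delta)}$ full-size minors, and counting them shows that fields of such a size suffice; see \cite{Lieb}. Together with Theorem~\ref{thm:main}, this gives a dichotomy: a family of parameters with $L\geq1$ admits MDP codes over prime fields of size polynomial in $(L+1)n$ if and only if its degree is bounded.

For fixed $L$, our exponent exceeds the exponent $L-1$ of \cite{Chen} once $\delta$ is large. It is smaller when $L$ is large compared with $\log\delta$. We have not optimized the constants, and the bound gives no information for the small parameters reached by computer search.

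\section{Conclusions and future work}\label{sec:concl}

Over prime fields, MDP convolutional codes cannot imitate the small alphabets of Reed--Solomon codes. As soon as two consecutive column distances are required to be optimal, the exponent of the field size tends to infinity with the degree. The reason is that an MDS code over a small prime field has only polynomially many deep holes.

Two problems remain open. The first is to extend Theorem~\ref{thm:main} to all finite fields. Primality is essential only in Step~4 of Theorem~\ref{thm:growth}, but Example~\ref{ex:RS} shows that counting deep holes cannot be enough in general. One would have to use the minors with more than $R+1$ vectors $e_a$ more fully. The second is to close the gap between the exponents $\log\delta/(\log\log\delta)^2$ and $O(\delta)$. A bound on $K(d)$ that is polynomial in $d$ would raise our exponent to a power of $\delta$.

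\end{document}
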